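\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title[Orthogonal bases of equal length]
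{The extension problem for integral vectors and orthogonal bases of equal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension $n\ge2$ we determine, up to finitely many vectors,
which $v\in\Z^n$ belong to an orthogonal basis of integral vectors of
equal length. The conditions are that $v\cdot v$ be a sum of
$\gcd(n,4)$ squares and that, for odd $n$, some coordinate of $v$ be
even. Such a criterion was known for $n\le8$. We look for $\Z^{n-1}$
among the unimodular overlattices of a lattice attached to $v$. These
overlattices need not equidistribute. We isolate the failure in theta
series of degree one, which we estimate uniformly in $v$, and we prove a
stronger spectral gap in the higher degrees that occur.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $n\ge2$. A \emph{$k$-icube of norm $m\ge1$} is an integral
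$k\times n$ matrix $A$ with
\[
 AA\tp=mI_k.
\]
We say that $A$ \emph{extends} if its rows are among the rows of an
$n$-icube. A nonzero vector $v\in\Z^n$ is a $1$-icube of norm
$m=v\cdot v$. It extends precisely when it is an edge of an
$n$-dimensional cube with integral vertices.

Hall \cite{Hall} and Verheiden \cite{Ver} studied this completion
problem in connection with Hadamard matrices and designs. It reappeared
in the geometry of lattice cubes \cite{GKMS,KK}, in discrete quantum
computation \cite{LG,CJ}, and in the sup-norm problem for automorphic
forms \cite{EMZ}.

There are two known obstructions for a single vector. Hsia
\cite[Corollary~1]{Hsia} proved that the norm of an $n$-icube is a sum
of $\gcd(n,4)$ squares. Also, if $n$ and all coordinates of $v$ are odd,
then $m$ is odd, while every integral vector orthogonal to $v$ has even
norm. We call $v\ne0$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
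 \begin{gathered}
 v\cdot v\text{ is a sum of }\gcd(n,4)\text{ squares, and}\\
 \text{if $n$ is odd, some coordinate of $v$ is even.}
 \end{gathered}
\end{equation}
Thus every vector that extends is admissible.

Under the norm condition, an icube extends whenever at most seven rows
are missing \cite[Theorem~2]{Hsia}; see also \cite{Ver}. This solves the
problem for $n\le8$. The number seven comes from the existence of $E_8$.
Lacalle and Gatti \cite{LG} conjectured that all icubes extend when
$4\mid n$, and Erd\'elyi, Maga and Z\'abr\'adi \cite{EMZ} refuted this
with a $28$-icube in $\Z^{36}$. The latter authors begin with the
following question, and point out that no criterion is available when
more than seven rows are missing.

\begin{problem}
Which vectors of $\Z^n$ extend?
\end{problem}

We answer this in every dimension, up to finitely many vectors.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0\ne v\in\Z^n$.
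\begin{enumerate}
\item There is $m_0(n)$, depending only on $n$, such that, if
$v\cdot v\ge m_0(n)$, then $v$ extends if and only if it is admissible.
\item For $n=9,12,16$, one may take $m_0(n)=1$.
\end{enumerate}
\end{theorem}

Part (ii) is a short supplement to the argument of Hsia and Verheiden;
the substance is in part (i). We do not compute $m_0(n)$. In particular,
we do not decide whether $m_0(n)=1$ is possible for all $n$.

By the theorem of Hurwitz, an extension depending linearly on $v$
exists only for $n=2,4,8$. The arithmetic statement is much less rigid.

\begin{corollary}\label{cor:four}
Let $4\mid n$. All but finitely many $v\in\Z^n$ extend. For these $v$,
the quadratic form $\sum_{i<j}(v_ix_j-v_jx_i)^2$ is a sum of $n-1$
squares of integral linear forms in $x$.
\end{corollary}

For $n=3$, the next statement holds for all denominators
\cite{GKMS,KN}.

\begin{corollary}\label{cor:sphere}
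Let $x\in\Q^n$ be a unit vector with least common denominator
$d\ge\sqrt{m_0(n)}$. Then $x$ is a row of an orthogonal matrix with
entries in $d^{-1}\Z$, unless $n$ and all coordinates of $dx$ are odd.
\end{corollary}

\subsection{Outline of the proof}
Put $R=n-1$. There are five steps.

\smallskip
\emph{Step 1: unimodular overlattices.}
The form $m\,x\cdot x-(v\cdot x)^2$ on $\Z^n$ defines a positive
definite lattice $N$ of rank $R$. The vector $v$ extends if and only if
$N$ embeds in $\Z^R$. We reduce to primitive $v$ of odd norm, for which
$N^*/N\cong(\Z/m)^{R-1}$. We then average the indicator function of the
class of $\Z^R$ over a family of unimodular overlattices of $N$.

\smallskip
\emph{Step 2: separation by degree.}
Hecke orbits are usually treated by a spectral gap, as in
\cite{COU,Che}. Here the starting point varies among about
$m^{(R-1)/2}$ lattices, and this factor is lost in passing from a mean
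square to a single value. No gap valid for all functions can compensate
for it: if $v=(a,b,0,\ldots,0)$, every overlattice of $N$ has a vector
of norm one. We therefore filter functions on the genus of $\Z^R$ by
the degree of the Siegel theta series that detect them, as in
\cite{NV}.

\smallskip
\emph{Step 3: degree one.}
Let $c$ be the minimum of $N$. Functions of degree one contribute
$O(m^\eps c^{-1/2})$. For this we use a technique of Wang and Yi
\cite[\S\S2--3]{WY}: the cuspidal part of a vector-valued theta series
is bounded, uniformly in the lattice, by removing the constant term and
counting short dual vectors. The number $c$ is also the least
determinant of a corank-one sublattice of $v^\perp\cap\Z^n$, and, as in
their paper, we divide into two cases according to its size.

\smallskip
\emph{Step 4: higher degrees.}
For the components of degree at least two, the mean square is
$O(m^{-R/2+\eps})$, which is just enough. In degree two this follows
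from a $p$-adic moment estimate. In larger degrees we count Kneser
neighbors and deduce temperedness on the subgroups $\SO_8(\Q_p)$.

\smallskip
\emph{Step 5: small minimum.}
If $c\le m^{1/(2n)}$, we fix a shortest vector of $N$ and average over
its stabilizer. The relevant class number is then a power of $c$, and
the usual spectral gap suffices.

\smallskip
Section~\ref{sec:lattice} contains the lattice reductions.
Sections~\ref{sec:one} and~\ref{sec:higher} give the estimates in degree
one and in higher degrees. Section~\ref{sec:small} treats small $c$, and
Section~\ref{sec:general} completes the proofs.

\section{Lattice reductions}\label{sec:lattice}

\subsection{Notation and preliminaries}
Lattices over $\Z$ are positive definite. We write $x^2=(x,x)$, $L^*$
for the dual of $L$, and $L_p=L\otimes\Z_p$. An integral lattice is odd
if it has a vector of odd norm. A tuple of vectors is primitive if it is
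part of a basis. For a $\Z_p$-lattice $P$, let $\|\cdot\|_P$ be the
maximum norm with unit ball $P$, and use the same symbol on exterior
powers. Implied constants may depend on $n$, on $\eps>0$, and on fixed
test functions.

We use the following standard facts; see \cite{Kit,OM}.
\begin{itemize}
\item For odd $p$, the orthogonal group of a unimodular $\Z_p$-lattice
is transitive on primitive tuples with a given Gram matrix, and the same
holds modulo $p^b$. We call this Witt's theorem.
\item A unimodular $\Z_p$-lattice of rank at least five splits off a
hyperbolic plane. Rank three suffices for odd $p$.
\item A unimodular $\Z_2$-lattice is determined by its parity and its
quadratic space.
\item A fixed integral lattice of rank $r\ge5$ has $O(t^{r/2-1})$
vectors of norm $t\ge1$.
\end{itemize}
We also use Kneser's classification \cite{Kne}: a nonzero unimodular
lattice with no vector of norm one is $E_8$, is $D_{12}^+$, or has rank
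at least $14$.

The first lemma is the reduction used in \cite{Hsia,Ver}.

\begin{lemma}\label{lem:criterion}
Let $A$ be a $k$-icube, $k<n$, whose norm $m$ is a sum of $\gcd(n,4)$
squares. Give $V_A=\ker A\subset\Q^n$ the form $(x,y)=x\cdot y/m$, and
put
\[
 \widehat x=mx-A\tp Ax,\qquad N_A=\{\widehat x:x\in\Z^n\}.
\]
Then $N_A$ is an integral lattice on $V_A$, and it lies in a unimodular
lattice on $V_A$. The icube extends if and only if this unimodular
lattice can be chosen isometric to $\Z^{n-k}$.
\end{lemma}
\begin{proof}
For $w\in V_A$ and $x,y\in\Z^n$ we have
\begin{equation}\label{eq:hat}
 (w,\widehat x)=w\cdot x,\qquad
 (\widehat x,\widehat y)=m\,x\cdot y-Ax\cdot Ay.
\end{equation}
Thus $N_A$ is integral, and an orthonormal basis of $V_A$ lies in $\Z^n$
if and only if its $\Z$-span contains $N_A$.

The hypothesis on $m$ gives $mI_n\cong I_n$ over $\Q$, so
$V_A\cong I_{n-k}$ by cancellation. A maximal integral overlattice of
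$N_A$ has anisotropic discriminant bilinear form. The Witt class of that
form depends only on $V_A$ \cite[Chapter~5]{Sch}, and is therefore zero.
Hence the overlattice is unimodular.
\end{proof}

\subsection{Reduction to primitive vectors of odd norm}
Let $H_4$ be a Hadamard matrix with first two rows $(1,1,1,1)$ and
$(1,1,-1,-1)$. If all entries of $x\in\Z^4$ are $1$ modulo $4$, then
$H_4x/4$ is integral. Its first two entries have the odd sum
$(x_1+x_2)/2$. We permute coordinates and change their signs freely.

\begin{lemma}\label{lem:descent}
Let $n\ge9$ and let $v$ be admissible. Then $v=Bv'$, where $B$ is an
$n$-icube whose norm is a power of two, and $v'$ is admissible of odd
norm. If $v'$ extends, so does $v$.
\end{lemma}
\begin{proof}
It suffices to lower an even norm $m$ by one step. If $n$ is even, group
the coordinates in pairs of equal parity. Take $B$ to be a sum of blocks
$\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and
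$v'=B\tp v/2$.

If $n$ is odd, then $4\mid m$, so the number of odd coordinates is
divisible by four. If there are any, make them $1$ modulo $4$, take
$B=H_4\tp\oplus\cdots\oplus H_4\tp\oplus2I$, and put $v'=B\tp v/4$. This
vector is integral and has an even coordinate. If $v=2x$, take $B=2I$,
unless all coordinates of $x$ are odd. In that case make them $1$ modulo
$4$ and take $B=H_4\tp\oplus2I$; the first four coordinates of
$B\tp v/4$ are even.
\end{proof}

An admissible vector $v$ of odd norm has an even coordinate $v_i$. By
\eqref{eq:hat}, $N_v$ then represents the odd number $m-v_i^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(ii)}]
We may assume that $m$ is odd. An odd unimodular lattice of rank eight
is $\Z^8$, which settles $n=9$.

For $n=12$ or $16$, divide $v$ into blocks of length $k=4$ or $8$,
respectively, with norms $m_i$. We can arrange that some $m_i$ is even.
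This is automatic for $n=16$, and for $n=12$ we put four coordinates of
equal parity in one block. Quaternion or octonion multiplication gives
integral $k\times k$ matrices $A_i$ with these blocks as first rows and
$A_iA_i\tp=m_iI_k$. Then $A=(A_1\mid A_2\mid\cdots)$ is a $k$-icube with
first row $v$. The lattice $N_A$ has rank eight and represents each
$m-m_i$. It is therefore odd, and lies in $\Z^8$.
\end{proof}

From now on $n\ge10$ and $R=n-1$.

\begin{lemma}\label{lem:divisible}
There are $a_0$ and $d_0$, depending only on $n$, such that an
admissible vector $v$ of norm $m$ extends in each of the following cases:
\begin{enumerate}
\item $2^{a_0}\mid m$;
\item $m$ is odd and $v\in d\Z^n$ for some $d\ge d_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By strong approximation \cite{Kne}, there is $j_0$ such that
$2^{j_0}M$ embeds in $\Z^R$ for every unimodular $M$ of rank $R$. Put
$j=2j_0$ and suppose that $4^j\mid m$. Write $\Z^n=\Z x_0+K$, where
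$K=v^\perp\cap\Z^n$. Then $N_v=\Z\widehat x_0+mK$. By \eqref{eq:hat},
the lattice $\Z\widehat x_0+2^{-j}mK$ is integral, so it lies in a
unimodular $M$. Identify $V_v$ with $\Q^R$ so that
$2^{j_0}M\subset\Z^R$.

We clear the denominator of $\widehat x_0$ by a reduction familiar from
exact circuit synthesis \cite{AGR}. Suppose that this denominator is
$2^i>1$. The norm of $2^i\widehat x_0$ is divisible by four, and hence
so is its number of odd coordinates. Changing signs and applying $H_4/2$
to these coordinates in blocks lowers $i$. We obtain an isometry
$\gamma$ with $\gamma\widehat x_0\in\Z^R$ and $2^{j_0}\gamma$ integral.
Since $mK\subset2^jM\subset2^{j_0}\Z^R$, we have
$\gamma N_v\subset\Z^R$.

(ii) We have $N_v\cong dN_{v/d}$, and $N_{v/d}$ lies in an odd
unimodular lattice. Consider the set of $d$ such that $dM$ embeds in
$\Z^R$ for all odd unimodular $M$ of rank $R$. It is closed under taking
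multiples. These $M$ form one spinor genus, so the set contains a power
of every prime, by strong approximation. It contains all large primes
$p$, because any two classes in this genus are then $p$-neighbors
\cite[Theorem~A]{Che}. Hence it contains all large $d$.
\end{proof}

\subsection{A family of overlattices}
Until Section~\ref{sec:general}, $v$ is primitive and admissible of odd
norm $m$. Put
\[
 V=V_v,\qquad N=N_v,\qquad c=\min_{0\ne x\in N}x^2.
\]

\begin{lemma}\label{lem:local}
The lattice $N$ is odd, and $N_p$ is unimodular for $p\nmid m$. If
$q=p^a>1$ exactly divides $m$, then
\begin{equation}\label{eq:local}
 N_p=\Z_pe_p\perp qS,\qquad N_p^*=\Z_pe_p\perp S,\qquad
 S=(X\oplus Y)\perp S_0.
\end{equation}
Here $e_p^2$ is a unit, the form $m(\ ,\ )$ is unimodular on $S$, and
$X,Y$ are totally isotropic of rank $s\ge(R-3)/2$. If $a$ is odd or
$4\mid n$, then $S_0=0$.
\end{lemma}
\begin{proof}
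For $p\nmid m$, the vector $v$ splits off from $\Z_p^n$. For $p\mid m$,
choose $x$ with $v\cdot x=1$. The lattice $\Z_pv+\Z_px$ has determinant
$-1$ modulo $p$. Its complement $S$ in $\Z_p^n$ is unimodular of rank
$n-2$ and determinant $-1$ modulo squares. Take $e_p=\widehat x$, and
split off as many hyperbolic planes as possible from $S$. The lattice
$S$ is hyperbolic if $4\mid n$, or if $n$ is even and $p\equiv1\pmod4$.
In every other case \eqref{eq:admissible} forces $a$ to be even.
\end{proof}

Choose decompositions \eqref{eq:local}, and define an odd unimodular
lattice $M\supset N$ by
\begin{equation}\label{eq:M}
 M_p=\Z_pe_p\perp(qX\oplus Y)\perp\sqrt q\,S_0\quad(p\mid m),\qquad
 M_p=N_p\quad(p\nmid m).
\end{equation}
Let $\cG$ be the set of classes of odd unimodular lattices of rank $R$,
with probability weights $w_L$ proportional to $1/|\OO(L)|$. These
weights define an inner product $\langle\ ,\ \rangle$ on real functions
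on $\cG$. Put
\[
 U=\prod_p\OO(N_p),\qquad \cE(f)=\int_Uf(uM)\,du.
\]
Every $uM$ contains $N$. If $f_0$ is the indicator function of the class
of $\Z^R$, then
\begin{equation}\label{eq:goal}
 \cE(f_0)>0\quad\Longrightarrow\quad v\text{ extends}.
\end{equation}

Let $r(L,\Lambda)$ count isometric embeddings of $\Lambda$ in $L$. Let
$\cD_g$ be the span of the functions $r(\cdot,\Lambda)$ on $\cG$ with
$\operatorname{rank}\Lambda\le g$. Thus $\cD_0$ consists of the
constants. Let $\cC_g$ be the orthogonal complement of $\cD_{g-1}$ in
$\cD_g$.

\begin{lemma}\label{lem:degree}
We have $f_0\in\cD_g$, where $g=1$ for $R\le11$, $g=2$ for $R=12,13$,
and $g=R-11$ for $R\ge14$.
\end{lemma}
\begin{proof}
Let $2k(L)$ be the number of vectors of norm one in $L$. By Kneser's
classification, $R-k(L)$ is $0$, $8$, $12$, or at least $14$. Thus
$k(L)$ takes at most $g$ values other than $R$, and $f_0$ is a
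polynomial of degree at most $g$ in $k$. Finally,
$r(L,\Z^j)=2^jk(k-1)\cdots(k-j+1)$.
\end{proof}

\subsection{Averaging operators}
Let $G$ be the orthogonal group of a subspace of $V$. Give
$[G]=G(\Q)\backslash G(\Af)$ its invariant probability measure. For a
compact subgroup $K\subset G(\Af)$, let $P_K$ be the projection onto
$K$-invariant vectors. If $K$ is open, let $h(K)$ be its number of
orbits on $[G]$. The measures of these orbits are inversely proportional
to the orders of finite subgroups of $\mathrm{GL}_R(\Q)$, which are
bounded. Consequently
\begin{equation}\label{eq:point}
 |P_Kf(1)|^2\ll h(K)\|P_Kf\|^2.
\end{equation}

Take $G=\OO(V)$, and regard a function $f$ on $\cG$ as the function
$x\mapsto f(xM)$ on $[G]$. This preserves inner products. The group $G$
is the stabilizer of $v$ in $\OO_n$, and $U$ contains the stabilizer of
$\Z^n$ in $G(\Af)$. Thus $h(U)$ is at most the number of classes of pairs
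consisting of a unimodular lattice of rank $n$ and a vector of norm $m$.
This is $O(m^{n/2-1})$, and so
\begin{equation}\label{eq:loss}
 |\cE(f)|^2\ll m^{(R-1)/2}\|P_Uf\|^2.
\end{equation}

\begin{lemma}\label{lem:tempered}
Let $q=p^a>1$. Let $H$ be $\SL_2(\Q_p)$ or the split group
$\SO_{2k}(\Q_p)$ with $k\le4$, and let $K=H(\Z_p)$. Put $K'=bKb^{-1}$,
where $b=\operatorname{diag}(1,q)$ or the similitude
$b=\operatorname{diag}(I_k,qI_k)$, respectively. In a tempered unitary
representation of $H$,
\[
 \|P_{K'}P_K\|^2\le(a+1)^{C}q^{-1},\qquad\text{respectively}\qquad
 \|P_{K'}P_K\|^2\le(a+1)^{C}q^{-k(k-1)/2},
\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
By weak containment it suffices to treat the regular representation.
There the norm is at most $\Xi(b)$, where $\Xi$ is the Harish-Chandra
function of the corresponding similitude group \cite{CHH}. Macdonald's
formula \cite{Mac} gives $\Xi(b)\le(a+1)^{O(1)}\delta(b)^{-1/2}$
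uniformly in $p$, where the modulus $\delta(b)$ is $q$ or
$q^{k(k-1)/2}$.
\end{proof}

These bounds multiply over commuting subgroups, since averaging over one
subgroup preserves invariance under the others. This is the method of
Howe and Oh \cite{Oh}. The product of the factors $(a+1)^C$ over
$p\mid m$ is $O(m^\eps)$.

\section{Theta estimates in degree one}\label{sec:one}

\subsection{A uniform bound for the trace}
Let $\Gamma$ be the theta group, generated by $\tau\mapsto\tau+2$ and
$\tau\mapsto-1/\tau$. Write $y=\operatorname{Im}\tau$. For a function
$\Phi$ on $D=N^*/N$, put
\[
 \theta_\Phi(\tau)=\sum_{x\in N^*}\Phi(x)e^{\pi i\tau x^2}.
\]
We use the slash operator of weight $R/2$ with the multiplier of
$\theta_{\Z^R}$. The two generators act on $\Phi$ by multiplication by
$e^{2\pi ix^2}$ and by the unitary Fourier transform. Since $|D|$ is odd
and $D$ has the self-dual subgroup $M/N$, this is the Weil
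representation of $D$. It factors through the surjection
$\Gamma\to\SL_2(\Z/m)$. The indicator $\delta_0$ of zero is fixed by the
upper triangular matrices. Its image under a matrix with lower left
entry $\ell$ is supported on $\ell D$, where it has absolute value
$|\ell D|^{-1/2}$; see \cite[Theorem~6.4]{Str}. Define the invariant
function
\[
 t_N=\sum_{\gamma\in(\Gamma\cap\Gamma_0(m))\backslash\Gamma}
 \delta_0|\gamma.
\]

The next lemma uses only the local description of $N$ in
Lemma~\ref{lem:local}. It is an $L^1$ version of the norm estimates in
\cite[\S3]{WY}.

\begin{lemma}\label{lem:trace}
For a fixed cusp form $F$ on $\Gamma$ of the above weight and
multiplier, the Petersson product satisfies
$(\theta_{t_N},F)\ll m^\eps c^{-1/2}$.
\end{lemma}
\begin{proof}
Let $L$ be $N^*$ with its form multiplied by $2m$. It is even of
determinant $2^Rm$, and the odd part of $D_L=L^*/L$ is cyclic. The dual
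$L^*$ is isometric to $N$ with its form divided by $2m$. Let $\Theta$ be
the $\mathbb C[D_L]$-valued theta series of $L$, and let $E$ be the
Eisenstein series with the same constant term $\mathfrak e_0$. We write
$\Theta_0,E_0$ for their zero components. Poisson summation gives
\[
 \theta_N(\tau)=m^{-(R-1)/2}(\tau/i)^{-R/2}\,
 \Theta_0\bigl(-1/(2m\tau)\bigr).
\]
Unfold the trace, which has $O(m^{1+\eps})$ terms. The function
$y^{R/4}|F|$ is bounded, and $E_0$ is orthogonal to cusp forms.
Therefore
\begin{equation}\label{eq:mean}
 (\theta_{t_N},F)\ll m^{3/2-R/4+\eps}\,\mathcal M,
\end{equation}
where $\mathcal M$ is the mean of $y^{R/4}|\Theta_0-E_0|$ on a modular
curve on which it is defined.

Cover this curve by translates of the standard fundamental domain. For
a matrix with lower left entry $\ell$, the entries of the Weil
representation of $D_L$ are $O(\sqrt{\gcd(\ell,m)/m})$ \cite{Str}. A
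divisor $k$ of $m$ divides $\ell$ for at most a proportion $1/k$ of the
translates, so the mean of this bound is $O(m^{-1/2+\eps})$. On the
fundamental domain, the defining series of $E$ gives
$y^{R/4}\|E-\mathfrak e_0\|\ll1$, because $R/4>1$. Writing
$\Theta-E=(\Theta-\mathfrak e_0)-(E-\mathfrak e_0)$, we obtain
\begin{align*}
 \mathcal M&\ll1+m^{-1/2+\eps}\sum_{0\ne x\in N}
 \int_{1/2}^\infty y^{R/4-2}e^{-\pi yx^2/(2m)}\,dy\\
 &\ll1+m^{-1/2+\eps}\sum_{0\ne x\in N}
 (m/x^2)^{R/4-1}e^{-\pi x^2/(8m)}.
\end{align*}

By \eqref{eq:local}, every rank-$j$ sublattice of $N$ has determinant
divisible by $m^{j-1}$. The successive minima of $N$ thus satisfy
$\lambda_1\cdots\lambda_j\ge m^{(j-1)/2}$. For $T\ge1$ it follows that
\[
 \#\{x\in N:x^2\le T^2\}\ll\prod_j(1+T/\lambda_j)
 \ll T(1+T/\sqrt m)^R.
\]
Summing dyadically over $T\ge\sqrt c$ gives
$\mathcal M\ll1+m^{R/4-3/2+\eps}c^{3/2-R/4}$. Hermite's inequality gives
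$c\ll m$. Hence \eqref{eq:mean} is $O(m^\eps c^{3/2-R/4})$, and $R\ge9$.
\end{proof}

\subsection{Comparison with the average over overlattices}
For $k^2\mid m$, put $N^{(k)}=N+(m/k)N^*$. This lattice has the local
description in Lemma~\ref{lem:local}, with $m/k^2$ and $kS$ in place of
$m$ and $S$. Its minimum is at least $c/k^2$, since $kN^{(k)}\subset N$.
Extending by zero, we regard $t_{N^{(k)}}$ as an invariant function on
$D$. Let $W$ be the average over $u\in U$ of the indicator of $uM/N$.

\begin{lemma}\label{lem:expansion}
We have $W=\sum_{k^2\mid m}\beta_k\,t_{N^{(k)}}$ with
$\beta_k\ll m^\eps k^{-2}$.
\end{lemma}
\begin{proof}
All these functions are products over $p\mid m$. We work at one prime,
where $D=S/qS$ and $q=p^a$. Write $t_j$ for the function corresponding
to $k=p^j$, where $0\le j\le a/2$. Put
\[
 \eta=p^{1-(R-1)/2}\le p^{-3}.
\]
Fix a primitive isotropic vector $x\in S$, and put $x_j=p^jx$.

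The function $t_i$ is supported on $p^iD$, so $t_i(x_j)=0$ for $i>j$.
For $i\le j$, the element $x_j$ has order $p^{a-i-j}$ in
$p^iS/p^{a-i}S$. At most $p^b$ terms in the sum defining $t_i$ have
support of exponent $p^b$, and these have absolute value
$p^{-b(R-1)/2}$ there. The terms with full support are obtained from the
Fourier transform of $\delta_0$ by translations of $\tau$, so they agree
on isotropic elements. Thus
\begin{equation}\label{eq:triangular}
 t_j(x_j)=\eta^{a-2j},\qquad |t_i(x_j)|\le2\eta^{a-i-j}\quad(i\le j).
\end{equation}

The functions $W$ and $t_j$ are invariant under the Weil representation
and under $\OO(S)$. In particular, they vanish on nonisotropic elements.
The primitive isotropic elements form one orbit. Hence $W-\beta_1t_0$ is
supported on $pD$ for a suitable $\beta_1$. Being its own Fourier
transform, this difference is periodic under the $p$-torsion of $D$. It
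therefore vanishes if $a=1$, and descends to $pS/p^{a-1}S$ if $a\ge2$.
By induction, $W=\sum_j\beta_{p^j}t_j$.

Put $\ell=p^{a-j}\ge\sqrt q$. By \eqref{eq:M}, the group $M_p/N_p$ has
at most $\ell^{(R-1)/2}$ elements of order $\ell$. The orbit of $x_j$
has at least $\ell^{R-2}/2$ elements. Thus $0\le W(x_j)\le2\eta^{a-j}$.
Evaluation at $x_j$ and \eqref{eq:triangular} now give
\[
 |\beta_{p^j}|\le2\eta^j+2\sum_{i<j}|\beta_{p^i}|\eta^{j-i}.
\]
It follows that $|\beta_{p^j}|\le2(3\eta)^j\le2p^{-2j}$.
\end{proof}

\begin{proposition}\label{prop:one}
For $f\in\cC_1$, we have $\cE(f)\ll m^\eps c^{-1/2}$.
\end{proposition}
\begin{proof}
Let $\overline\theta=\sum_Lw_L\theta_L$. By Siegel's theorem it is an
Eisenstein series, and each $\theta_L-\overline\theta$ is cuspidal. Thus
\[
 \theta_W-\overline\theta=\int_U(\theta_{uM}-\overline\theta)\,du
\]
lies in a fixed finite-dimensional space of cusp forms. By
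Lemmas~\ref{lem:trace} and~\ref{lem:expansion}, its product with any
fixed cusp form is
\[
 \ll m^\eps\sum_{k^2\mid m}k^{-2}(c/k^2)^{-1/2}\ll m^{2\eps}c^{-1/2}.
\]
Each fixed Fourier coefficient satisfies the same bound. The
coefficients of $\theta_L-\overline\theta$, as functions of $L$, span
$\cC_1$.
\end{proof}

\section{Theta estimates in higher degree}\label{sec:higher}

In this section $R\ge12$. We prove the following estimate.

\begin{proposition}\label{prop:higher}
Let $f\in\cC_g$, where $g=2$ or $3\le g\le R-11$. Then
\[
 \|P_Uf\|^2\ll m^{-R/2+\eps},\qquad \cE(f)\ll m^{-1/4+\eps}.
\]
\end{proposition}

The second bound follows from the first by \eqref{eq:loss}.

\subsection{Hecke operators and primitive sublattices}
We consider normalized Hecke operators $T$ at odd primes. Thus $Tf(L)$
is the expectation of $f(L')$, where $L'$ is a random unimodular lattice
on $\Q L$. Its law is given by a probability measure on finitely many
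double cosets of $\prod_{p\ne2}\OO(L_p)$. These operators commute and
are self-adjoint.

Let $\chi_\Lambda(L)$ count primitive sublattices of $L$ isometric to
$\Lambda$, and put $a_f(\Lambda)=\langle\chi_\Lambda,f\rangle$. We
consider only $\Lambda$ with $a_1(\Lambda)>0$. M\"obius inversion gives
\begin{equation}\label{eq:moebius}
 |\OO(\Lambda)|\,\chi_\Lambda
 =\sum_{\Lambda'\supset\Lambda}\mu(\Lambda'/\Lambda)\,
 r(\cdot,\Lambda'),
\end{equation}
where $\Lambda'$ is integral and $\Lambda'/\Lambda$ has squarefree
exponent. In particular, the $\chi_\Lambda$ of rank at most $g$ span
$\cD_g$.

For $\Lambda$ primitive in $L$, let $\kappa(\Lambda,\Lambda')$ be the
probability that $L'\cap\Q\Lambda\cong\Lambda'$. By Witt's theorem it
depends only on the two isometry classes. Counting triples consisting of
$L$, $L'$ and a rational subspace gives a form of Eichler's commutation
relation:
\begin{equation}\label{eq:eichler}
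 T\chi_{\Lambda_0}=\sum_{[\Lambda]}\kappa(\Lambda,\Lambda_0)\chi_\Lambda,
 \qquad
 \kappa(\Lambda,\Lambda_0)a_1(\Lambda)
 =\kappa(\Lambda_0,\Lambda)a_1(\Lambda_0).
\end{equation}
Hence $T$ preserves $\cD_g$ and $\cC_g$. For a fixed $\Lambda_0$, write
\[
 J(\Lambda)=(\det\Lambda/\det\Lambda_0)^{1/2}.
\]
Since $\Lambda$ is integral, $J(\Lambda)\gg1$.

\begin{lemma}\label{lem:coefficients}
Fix $f\in\cC_g$ and $\Lambda_0$ of rank $g$, with $2\le g\le R-10$.
\begin{enumerate}
\item Let $\Lambda$ range over the classes of lattices that differ from
$\Lambda_0$ only at a fixed odd prime $p$. Then
\[
 a_1(\Lambda)\gg_pJ(\Lambda)^{R-g-1},\qquad
 \sum_{J(\Lambda)=J}a_f(\Lambda)^2\ll_pJ^R.
\]
\item If $g=2$ and $\Lambda$ differs from $\Lambda_0$ only at primes
dividing $m$, then
\[
 |a_f(\Lambda)|/a_1(\Lambda)\ll m^\eps J(\Lambda)^{3-R/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=\sum_Lw_Lf(L)\theta_L^{(g)}$, a Siegel modular form of weight
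$R/2$ for the theta group of degree $g$. Its nonsingular coefficients
are $b(\Lambda)=\langle r(\cdot,\Lambda),f\rangle$.

The theta group has two orbits on primitive vectors of $\Z^{2g}$. To
test cuspidality, it therefore suffices to apply Siegel's operator to
$F$ and to one translate by $\SL_2(\Z)$ acting on the last variable.
Both results are multiples of $\sum_Lw_Lf(L)\theta_L^{(g-1)}$, because
the constant terms of $\theta_L$ at the cusps do not depend on
$L\in\cG$. This sum vanishes, so $F$ is cuspidal.

Thus $(\det\operatorname{Im}Z)^{R/4}|F(Z)|$ is bounded. For positive
definite $P$, Parseval's identity gives
\[
 \sum_Bb(B)^2e^{-2\pi\operatorname{tr}(BP)}\ll(\det P)^{-R/2},
\]
where $B$ runs over Gram matrices. Integrate over the matrices $P$ of
determinant $1/t$, modulo $\mathrm{GL}_g(\Z)$, and unfold. The quotient
has finite volume. The integral belonging to a class with $\det B\le t$
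is bounded below, so
\begin{equation}\label{eq:rankin}
 \sum_{[\Lambda]:\,\det\Lambda\le t}b(\Lambda)^2\ll t^{R/2}.
\end{equation}

In (i), the sum \eqref{eq:moebius} has $O_p(1)$ terms, and each class
$\Lambda'$ occurs for $O_p(1)$ classes $\Lambda$. This proves the upper
bound. In (ii), \eqref{eq:moebius} and \eqref{eq:rankin} give
\[
 a_f(\Lambda)\ll J(\Lambda)^{R/2}
 \prod_p\bigl(1+(p+1)p^{-R/2}+p^{1-R}\bigr)\ll J(\Lambda)^{R/2}.
\]

By Siegel's formula for primitive representations
\cite[Chapter~6]{Kit}, $|\OO(\Lambda)|a_1(\Lambda)$ is a constant times
$(\det\Lambda)^{(R-g-1)/2}$ times the product of the primitive local
densities. At primes where $\Lambda$ and $\Lambda_0$ agree, so do their
densities. At an odd prime $p$, the primitive density is the normalized
number of primitive solutions modulo $p$. If nonzero, it is therefore
$\gg_p1$. For $g=2$, counting the two vectors in turn shows that it lies
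between $1/2$ and $2$. This gives the required lower bounds for
$a_1(\Lambda)$.
\end{proof}

\subsection{Degree two}

\begin{lemma}\label{lem:moment}
Let $p$ be odd, and let $P=(X\oplus Y)\perp P_0$ be a unimodular
$\Z_p$-lattice of rank $r\in\{R-1,R\}$. Suppose that $X,Y$ are totally
isotropic of rank $s\ge(R-3)/2$. Uniformly in $p$ and in the primitive
pair $z_1,z_2\in P$,
\[
 \int_{\OO(P)}\|\pr_Y(kz_1)\wedge\pr_Y(kz_2)\|_Y^{-R/4}\,dk\ll1.
\]
\end{lemma}
\begin{proof}
Let $0\le b_1\le b_2$. Suppose that the elementary divisors of the
projected pair are divisible by $p^{b_1}$ and $p^{b_2}$. Then, for one
of $O(p^{b_2-b_1})$ fixed bases $z_1',z_2'$ of $\Z_pz_1+\Z_pz_2$, we
have $\pr_Y(kz_i')\equiv0\pmod{p^{b_i}}$ for $i=1,2$.

Modulo $p^{b_2}$, the vector $kz_2'$ is uniform among
$\gg p^{(r-1)b_2}$ vectors of a fixed norm. Put $r_0=r-2s\le3$. Gauss
sums show that $P_0/p^bP_0$ has $O((b+1)p^{b\max(r_0/2,\,r_0-1)})$
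vectors of any given norm. So the condition on $z_2'$ has probability
\[
 \ll(b_2+1)p^{-b_2\min(r/2-1,\,s)}\le(b_2+1)p^{-b_2(R-3)/2}.
\]
Given $kz_2'$, the vector $kz_1'$ is uniform among $\gg p^{(r-2)b_1}$
residues modulo $p^{b_1}$. At most $p^{(r-s)b_1}$ of these project to
zero. The total probability is therefore
\[
 \ll(b_2+1)p^{-(b_1+b_2)(R-5)/2}.
\]
Since $(R-5)/2\ge R/4+1/2$, summation over $b_1,b_2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:higher} for $g=2$]
Let $U'\subset U$ be the product of the groups $\OO(S)$ over $p\mid m$.
Let $T$ be the Hecke operator defined by $M'=kuM$, where
$k\in\prod_{p\mid m}\OO(M_p)$ and $u\in U'$ are independent and Haar
distributed. Then
\[
 \|P_Uf\|^2\le\|P_{U'}f\|^2=\langle Tf,f\rangle.
\]
Modulo $\cD_1$, the function $f$ is a fixed linear combination of
functions $\chi_{\Lambda_0}$ of rank two. Since $T\cD_1\perp f$, it
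suffices to bound $\langle T\chi_{\Lambda_0},f\rangle$. We have
$R/2-3\ge R/4$. Hence \eqref{eq:eichler} and
Lemma~\ref{lem:coefficients} (ii) give
\begin{equation}\label{eq:two}
 \langle T\chi_{\Lambda_0},f\rangle\ll m^\eps\sum_{[\Lambda]}
 \kappa(\Lambda_0,\Lambda)J(\Lambda)^{-R/4}.
\end{equation}
The sum is the product over $p\mid m$ of the expectations of
\[
 \|ukz_1\wedge ukz_2\|_{M_p}^{-R/4},
\]
where $z_1,z_2$ is a basis of a primitive copy of $(\Lambda_0)_p$ in
$M_p$.

Since $M_p\subset N_p^*$, we can write
$\pr_S(kz_1)\wedge\pr_S(kz_2)=\xi\,h_1\wedge h_2$ with $h_1,h_2$
primitive in $S$. Then
$|\xi|_p\ge\|\pr_Y(kz_1)\wedge\pr_Y(kz_2)\|_Y$. The $X$-component of
$M_p$ is $qX$, so
\[
 \|ukz_1\wedge ukz_2\|_{M_p}\ge
 q^2\,\|\pr_Y(kz_1)\wedge\pr_Y(kz_2)\|_Y\,
 \|\pr_X(uh_1)\wedge\pr_X(uh_2)\|_X.
\]
Apply Lemma~\ref{lem:moment} first to $u$ and $S$, with the form
$m(\ ,\ )$, and then to $k$ and $M_p$. The expectation at $p$ is
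$O(q^{-R/2})$. Thus \eqref{eq:two} is $O(m^{-R/2+2\eps})$.
\end{proof}

\subsection{Degrees at least three}
Let $3\le g\le R-11$. By linearity we may assume that $f\in\cC_g$ is a
Hecke eigenfunction of norm one. Fix an odd prime $p$. Constants in the
next two proofs may depend on $p$; the conclusion of
Lemma~\ref{lem:SO8} contains no constant.

For $d=p^j$, the cyclic $d$-neighbors of $L$ are the lattices
\[
 L'=\{z\in L:(z,x)\equiv0\ (\mathrm{mod}\ d)\}+\Z\,x/d,
\]
where $x\in L\setminus pL$ and $d^2\mid x^2$. They correspond to the
isotropic lines in $L/dL$. Let $T$ be the average over these lattices,
and let $\varphi_j$ be its eigenvalue on $f$. For each $\ell\mid d$, we
may take $x$ modulo $\ell$ to be uniform among the $\asymp\ell^{R-1}$
primitive isotropic residues.

\begin{lemma}\label{lem:neighbors}
We have $\varphi_j\ll_p(j+1)p^{-3j}$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset L$ be primitive of rank $g$, and put
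\[
 \Lambda'=L'\cap\Q\Lambda,\qquad
 i=[\Lambda:\Lambda\cap\Lambda'],\qquad
 i'=[\Lambda':\Lambda\cap\Lambda'].
\]
Both indices divide $d$. The definition of $L'$ gives
\begin{equation}\label{eq:indices}
 (x,\Lambda)\subset(d/i)\Z,\qquad x\in\Lambda+i'L,\qquad
 \det\Lambda'=(i/i')^2\det\Lambda.
\end{equation}
Fix $\Lambda_0$ of rank $g$ with $a_f(\Lambda_0)\ne0$, and put
$Q(J)=\sum_{J(\Lambda)=J}\kappa(\Lambda_0,\Lambda)$. Here $J$ is a power
of $p$ with $1\ll J\le d$. We claim that
\begin{equation}\label{eq:probabilities}
 Q(J)\ll(d/J)^{-\min(g,6)},\qquad
 \kappa(\Lambda,\Lambda_0)\ll J(\Lambda)^{3-R}.
\end{equation}

For the first bound, apply \eqref{eq:indices} to $\Lambda_0$ and put
$\ell=d/i$, so that $\ell i'=d/J$. Write $x\equiv z\pmod{i'L}$ with
$z\in\Lambda_0$. If $k=\min(\ell,i')>1$, then $z/k$ has order $k$ in
$\Lambda_0^*/\Lambda_0$. Thus $k\ll1$ and $\max(\ell,i')\gg d/J$. The
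first condition in \eqref{eq:indices} puts $x$ in
$(\Lambda_0^\perp\cap L)+\ell L$. By Hensel's lemma, the fixed lattice
$\Lambda_0^\perp\cap L$ has $O(\ell^{R-g-1})$ primitive isotropic
residues modulo $\ell$. So this condition has probability
$O(\ell^{-g})$. The second condition has probability
$O((i')^{g+1-R})$, and $R-g-1\ge10$. The bound for $Q(J)$ follows.

For the second bound we may assume $J=J(\Lambda)\ge1$. If
$\Lambda'\cong\Lambda_0$, then $i'=iJ$, and hence $J\mid d/i$. Therefore
$x\equiv z\pmod{iJL}$ for some $z\in\Lambda\cap J\Lambda^*$. There are
at most $i^g\det\Lambda\ll i^gJ^2$ such residues. Summing
$i^gJ^2(iJ)^{1-R}$ over $i$ proves \eqref{eq:probabilities}.

By \eqref{eq:eichler},
\[
 |\varphi_ja_f(\Lambda_0)|\le\sum_J\Sigma(J),\qquad
 \Sigma(J)=\sum_{J(\Lambda)=J}\kappa(\Lambda,\Lambda_0)|a_f(\Lambda)|.
\]
The second identity in \eqref{eq:eichler} and
Lemma~\ref{lem:coefficients} (i) give
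$\sum_{J(\Lambda)=J}\kappa(\Lambda,\Lambda_0)\ll Q(J)J^{g+1-R}$. We can
bound each $a_f(\Lambda)$ separately, or use Cauchy--Schwarz with
\eqref{eq:probabilities}. Since $R\ge g+11$, the two results are
\begin{align}
 \Sigma(J)&\ll Q(J)J^{g+1-R/2}\ll Q(J)J^{-(9-g)/2},\label{eq:first}\\
 \Sigma(J)&\ll\bigl(J^{3-R}\,Q(J)J^{g+1-R}\,J^R\bigr)^{1/2}
 \ll Q(J)^{1/2}J^{-7/2}.\label{eq:second}
\end{align}
For $g\ge6$, use \eqref{eq:second}. For $g=3,4,5$, take the geometric
mean with weight $1,\frac12,\frac15$, respectively, on \eqref{eq:first}.
In every case $\Sigma(J)\ll(d/J)^{-3}J^{-3}=d^{-3}$. There are $O(j+1)$
values of $J$.
\end{proof}

\begin{lemma}\label{lem:SO8}
Let $H\cong\SO_8(\Q_p)$ be the special orthogonal group of a sum of four
hyperbolic planes in $V\otimes\Q_p$. The representation of
$\OO(V)(\Af)$ generated by $f$ is tempered on $H$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the spherical function of $f$ at $p$. Let $\mathcal A$
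be the multiset of its Satake parameters and their inverses. (In the
split even case, $\varphi$ is the mean of two spherical functions of the
special orthogonal group with the same $\mathcal A$.) Let
$r_0\in\{0,1,2\}$ be the dimension of the anisotropic kernel of
$V\otimes\Q_p$, and put $t=1/p$.

For distinct parameters and $j\ge1$, Macdonald's formula \cite{Mac}
reads
\[
 p^{(R/2-1)j}\varphi_j=C_p\sum_{\alpha\in\mathcal A}\alpha^j\,
 \frac{1-t^{r_0}\alpha^{-2}}{1-\alpha^{-2}}
 \prod_{\beta\ne\alpha^{\pm1}}\frac{1-t\beta/\alpha}{1-\beta/\alpha},
\]
where $C_p>0$ does not depend on $\mathcal A$. Consider
\[
 \Psi(z)=\frac{1-t^{r_0}z^2}{1-tz^2}
 \prod_{\beta\in\mathcal A}\frac{1-t\beta z}{1-\beta z}.
\]
At $z=\pm\sqrt p$, each pair $\beta,\beta^{-1}$ contributes $t$ to the
product. Partial fractions therefore give
\[
 [z^j]\Psi(z)=(1-t)C_p^{-1}p^{(R/2-1)j}\varphi_j+O_p(1),
\]
with an error independent of $\mathcal A$. By continuity this holds for
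all parameters.

Let $\alpha\in\mathcal A$ have maximal modulus, and suppose that
$|\alpha|>1$. The numerator of $\Psi$ does not vanish at $1/\alpha$, so
this point is a pole. Lemma~\ref{lem:neighbors} now gives
$|\alpha|\le p^{R/2-4}$.

The half sum of the positive roots has coordinates $R/2-i$. For an
element $x$ with Cartan coordinates $\ell_1\ge\ell_2\ge\cdots\ge0$, the
standard bound for spherical functions therefore yields
\[
 \varphi(x)\ll_p(1+\ell_1)^{O(1)}p^{-\sum_i(4-i)\ell_i}.
\]
If $x$ lies in a fixed two-sided translate of $H$, then $\ell_i=O(1)$
for $i>4$. Moreover, $(3,2,1,0)$ is the half sum of the positive roots
of $H$. Hence the matrix coefficients of translates of $f$ belong to
$L^{2+\eps}(H)$ for every $\eps>0$. This implies temperedness
\cite[Theorem~1]{CHH}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:higher} for $g\ge3$]
For $p\mid m$, write $s=4b+k$ with $0\le k\le3$. Divide the hyperbolic
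planes of $X\oplus Y$ into $b$ blocks of four and one block of $k$. The
special orthogonal groups of the blocks commute. Each acts in a tempered
way, by Lemma~\ref{lem:SO8}, since temperedness passes to closed
subgroups. In each block, the stabilizers of $M_p$ and $N_p$ are related
as in Lemma~\ref{lem:tempered}. Therefore
\[
 \|P_Uf\|^2\ll m^\eps\prod_{p\mid m}q^{-\sigma(s)},\qquad
 \sigma(s)=6b+\binom k2.
\]
If $R=14$, then $s=6$ and $\sigma(s)=7=R/2$. If $R=15$, then $4\mid n$
and $s=7$. If $R\ge16$, then also $s\ge7$. For $s\ge7$ we have
$\sigma(s)\ge s+2>R/2$. This proves the proposition.
\end{proof}

\section{The case of small minimum}\label{sec:small}

Let $e\in N$ have norm $c$. We now restrict the average to the
stabilizer of $e$. For a fixed sublattice and large primes, a similar
restriction appears in Chenevier's biased neighbor statistics
\cite[Theorem~B]{Che}.

For $p\mid m$, let $x_i$ and $y_i$ be dual bases of $X$ and $Y$. By
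Witt's theorem, we can choose \eqref{eq:local} so that
\[
 e=\alpha e_p+q\beta(x_1+\gamma y_1),\qquad
 \alpha,\beta,\gamma\in\Z_p.
\]
Since $e$ is primitive in $N$, one of $\alpha,\beta$ is a unit. Thus $e$
is also primitive in the lattice $M$ of \eqref{eq:M}. We have $s\ge3$,
and $e$ is orthogonal to $x_2,y_2,x_3,y_3$. Let $G_e$ be the stabilizer
of $e$ in $\OO(V)$.

\begin{lemma}\label{lem:standard}
There is $h\in G_e(\Af)$ with $hM\cong\Z^R$.
\end{lemma}
\begin{proof}
Recall that $e$ is characteristic in $M$ if $(e,x)\equiv x^2\pmod2$ for
all $x\in M$. We first find a primitive $b\in\Z^R$ of norm $c$ that is
characteristic if and only if $e$ is. If $e$ is not characteristic, take
$b=(1,b_1,b_2,b_3,b_4,0,\ldots,0)$ by the four-square theorem.

Suppose that $e=\widehat x$ is characteristic, so that
$c\equiv R\pmod8$. We have $M_2=v^\perp\cap\Z_2^n$, and every vector of
$M_2$ orthogonal to $e$ has even norm. Hence no coordinate vector is
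orthogonal to both $v$ and $x$. The $n$ pairs of corresponding
coordinates of $v$ and $x$ are thus nonzero, and they are not all
proportional. It follows that the matrix with rows $v,x$ has at least
$n-1$ nonzero minors of order two. By \eqref{eq:hat}, $c$ is the sum of
the squares of these minors, so $c\ge R$. The number $c-R+3$ is then a
sum of three odd squares, and we take $b=(b_1,b_2,b_3,1,\ldots,1)$.

We claim that $(M_p,e)\cong(\Z_p^R,b)$ for every $p$. For odd $p$ this
is Witt's theorem. Let $p=2$. If $c$ is odd, then $e$ splits off, and
its complement is even exactly when $e$ is characteristic. If $c$ is
even, choose $z$ with $(e,z)=1$. In the characteristic case $z^2$ is
odd, and otherwise we can choose $z^2$ even. Adding a vector from a
hyperbolic plane orthogonal to $e$ and $z$, we arrange $z^2=1$ or $0$,
respectively. The complement of $\Z_2e+\Z_2z$ is then even or odd,
respectively. The same construction applies to $b$. The two complements
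have the same parity and the same quadratic space, which proves the
claim.

Finally, embed $\Z^R$ in $V$ so that $b=e$. The local isometries give
$h$.
\end{proof}

\begin{proposition}\label{prop:small}
If $m$ is sufficiently large in terms of $n$ and $c\le m^{1/(2n)}$, then
$v$ extends.
\end{proposition}
\begin{proof}
Let $K_e$ and $U_e$ be the stabilizers of $M$ and $N$ in $G_e(\Af)$.
Counting unimodular lattices with a vector of norm $c$ gives
$h(K_e)\ll c^{n/2}$. Write $e=\widehat x$. Then $G_e$ is the pointwise
stabilizer in $\OO_n$ of the binary lattice $B=\Z v+\Z x$, which has
determinant $c$. Thus $h(U_e)$ is at most the number of embeddings of
$B$ in representatives of the unimodular classes of rank $n$. The norms
of a reduced basis of $B$ have product at most $4c/3$. Counting their
images separately gives $h(U_e)\ll c^{n/2}$.

Let $\mu$ be the mean of $h\mapsto f_0(hM)$ on $[G_e]$, and put
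$f(h)=f_0(hM)-\mu$. By Lemma~\ref{lem:standard},
\begin{equation}\label{eq:mu}
 \mu\gg h(K_e)^{-1}\gg c^{-n/2}.
\end{equation}

At every prime, $M_p$ has a unimodular summand of rank at least
$R-2\ge7$ orthogonal to $e$. Hence $K_e$ contains the orthogonal group
of an integral hyperbolic plane at every prime. In particular, it
contains improper elements and rotations of every unit spinor norm.
Strong approximation now shows that a $K_e$-invariant function on
$[G_e]$ is constant if it is invariant under the spin group at one
prime; see \cite[\S3]{Che}. So the representation generated by $f$ has
no nonzero vector invariant under any local spin group.

For $p\mid m$, let $\SL_2(\Q_p)$ act in the standard way on the
isotropic plane spanned by $x_2,y_3$, and dually on the span of
$y_2,x_3$. The Witt index of $e^\perp$ at $p$ is at least three. This
group therefore lies in a subgroup $\SL_2(\Q_p)\ltimes\Q_p^2$ of
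$\SL_3(\Q_p)$, inside the spin group. By the Howe--Moore theorem,
$\Q_p^2$ has no nonzero invariant vector in our representation. The
action of $\SL_2(\Q_p)$ is then tempered; see \cite{Oh}.

The lattices $M_p$ and $N_p$ meet the first plane in the spans of
$qx_2,y_3$ and $qx_2,qy_3$. Lemma~\ref{lem:tempered}, applied at all
$p\mid m$, gives $\|P_{U_e}f\|^2\ll m^{-1+\eps}$. By \eqref{eq:point}
and \eqref{eq:mu},
\[
 \Bigl|\frac1\mu\int_{U_e}f_0(uM)\,du-1\Bigr|^2
 \ll c^{3n/2}m^{-1+\eps}\le m^{-1/4+\eps}.
\]
For large $m$ the integral is positive. Some $uM\supset N$ is then
isometric to $\Z^R$.
\end{proof}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main} \textup{(i)}]
Admissibility is necessary, as recalled in the introduction. It is
sufficient for $n\le8$ by \cite{Hsia}, and for $n=9$ by part (ii). Let
$n\ge10$.

First suppose that $v$ is primitive and admissible of large odd norm
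$m$. If $c\le m^{1/(2n)}$, apply Proposition~\ref{prop:small}. Otherwise,
decompose $f_0$ into its mean and its components in the spaces $\cC_g$.
Lemma~\ref{lem:degree} and Propositions~\ref{prop:one}
and~\ref{prop:higher} give
\[
 \cE(f_0)=w_{\Z^R}+O\bigl(m^\eps c^{-1/2}+m^{-1/4+\eps}\bigr)
 =w_{\Z^R}+O\bigl(m^{-1/(4n)+\eps}\bigr).
\]
The weight $w_{\Z^R}>0$ and the implied constant do not depend on $v$.
Hence $v$ extends for large $m$, by \eqref{eq:goal}.

Now let $v$ be any admissible vector of large norm $m$. By
Lemma~\ref{lem:divisible} (i), we may assume that $2^{a_0}\nmid m$.
Lemma~\ref{lem:descent} then replaces $v$ by an admissible vector $v'$
of odd norm greater than $2^{-a_0}m$. Write $v'=dv''$ with $v''$
primitive. If $d\ge d_0$, apply Lemma~\ref{lem:divisible} (ii).
Otherwise $v''$ is admissible of odd norm greater than
$2^{-a_0}d_0^{-2}m$. It extends by the first case, and so do $v'$ and
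$v$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:four} and~\ref{cor:sphere}]
If $4\mid n$, every nonzero vector is admissible. Let
$v,w_2,\ldots,w_n$ be the rows of an icube $A$. From $A\tp A=mI_n$ we
get
\[
 \sum_{i<j}(v_ix_j-v_jx_i)^2=m\,x\cdot x-(v\cdot x)^2
 =\sum_{i=2}^n(w_i\cdot x)^2.
\]
For Corollary~\ref{cor:sphere}, extend the vector $dx$, which has norm
$d^2$, and divide the resulting icube by $d$.
\end{proof}

\end{document}
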